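\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Vzw}{\mathcal V_{(z,w)}}
\newcommand{\Vr}{\mathcal V^{\circ}_{(z,w)}}
\newcommand{\kk}{\mathsf k}
\newcommand{\DD}{\mathsf D}
\newcommand{\vac}{|0\rangle}

\title{\sffamily\bfseries A short proof that the quartic Hamiltonians
of the affine $\fsl_2$ Gaudin model commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

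\begin{document}
\maketitle

\begin{abstract}
Franzini and Young showed, using computer algebra, that the zeroth products of
the quadratic and quartic densities of the affine $\fsl_2$ Gaudin model are
sums of twisted derivatives and translates. We prove their theorem by hand,
without computing any of these products. It follows from a general criterion,
which consists of two linear conditions on each density separately.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

A quantum Gaudin model is attached to a Kac--Moody algebra and to distinct
points $z_1,\dots,z_N\in\CC$. In finite type, the centre at the critical level
supplies a full family of commuting higher Hamiltonians \cite{FFR}. Much less
is known in affine type, whose study was begun in \cite{FF07}. Lacroix, Vicedo
and Young \cite{LVY1} conjectured that the local Hamiltonians are
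hypergeometric integrals of zero modes of certain states $\varsigma_n(z)$, one
for each exponent $n$. For $\hsl_2$ at levels $k_1,\dots,k_N$ these integrals
are
\begin{equation}\label{Q}
 Q_n^\gamma=\int_\gamma \mathscr P(z)^{-n/2}\,\varsigma_n(z)_{(0)}\,dz,
 \qquad \mathscr P(z)=\prod_{i=1}^N(z-z_i)^{k_i}.
\end{equation}
The cubic Hamiltonians for $\hsl_M$ were constructed in \cite{LVY2}, and the
quartic density for $\hsl_2$ was found in \cite{KLT}. More recently, charges
of higher spin have been obtained in two related models: up to spin seven in
the $SU(2)$ WZNW model \cite{LM}, and for all odd spins in a two-site
generalized Gaudin model at levels $(1,1)$ \cite{ZBLLW}.

The commutativity of the quartic Hamiltonians is due to Franzini and Young.
Their main theorem \cite[Theorem 4.5.1]{FY} says that, for $m,n\in\{1,3\}$,
\begin{equation}\label{main}
 \varsigma_m(z)_{(0)}\varsigma_n(w)
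 =\big(nD_z^{(m)}-mD_w^{(n)}\big)\mathsf A_{m,n}(z,w)+T\mathsf B_{m,n}(z,w),
\end{equation}
where $D^{(m)}$ is a twisted derivative, $T$ is the translation operator, and
$\mathsf A_{m,n}$ is regular at $z=w$ modulo translates. They find
$\mathsf A_{m,n}$ and $\mathsf B_{m,n}$ explicitly. For $m=n=3$ this takes a
computer, and the answer has over 500 terms. We know of no other proof.

Here we deduce \eqref{main} from two linear conditions on a single density.
The first, familiar from \cite{LVY2,KLT,FY}, is that it be singular up to
twisted derivatives. The second is that a certain operator $\Theta$ send it to
a translate. To leading order, $\Theta$ translates the currents at $z$ with
speed $z$ and those at $w$ with speed $w$. We divide the left side of
\eqref{main} by $nD_z^{(m)}-mD_w^{(n)}$ and show that $\Theta$ also sends the
remainder to a translate. Modulo translates, every leading monomial of the
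remainder contains currents at both points. Since the two speeds differ, the
remainder must itself be a translate. Regularity follows by comparing orders
of poles. This goes some way towards the explanation, asked for in \cite{FY},
of why singular densities commute.

The strategy has precedents. Feigin and Frenkel \cite{FF96} prove that
integrals of motion commute by placing their bracket in a space which
vanishes. Rybnikov \cite{Ryb} controls the finite-type Gaudin algebra through
one quadratic element, by passing to the associated graded algebra. The
argument about speeds is a form of the Gelfand--Dikii symbolic method for
conserved densities of linear systems, cf.\ \cite{AG}. Translations weighted
by site, from which we build $\Theta$, are used in \cite{LVY2,FY} to compare
$\varsigma_1$ with the usual quadratic Hamiltonians.

\begin{center}***\end{center}

Section \ref{sec:states} sets up the spaces of states, and Section
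\ref{sec:criterion} proves the criterion. In Section \ref{sec:quartic} we
check its two conditions for $\varsigma_1$ and $\varsigma_3$, which gives the
theorem. Section \ref{sec:higher} comments on other exponents and other Lie
algebras. From \cite{FY} we take definitions, including the formula for
$\varsigma_3$, but no results.

\section{Vacuum Verma modules and meromorphic states}\label{sec:states}

\subsection{Loop realization}
Let $I^1,I^2,I^3$ be a basis of $\fsl_2$, orthonormal for
$(x|y)=\operatorname{Tr}(xy)$, with $[I^a,I^b]=f^{abc}I^c$ and
$f^{abc}=i\sqrt2\,\epsilon^{abc}$. Repeated Lie algebra indices are summed.
We have
\begin{equation}\label{ff}
 f^{abe}f^{ecd}=2(\delta^{ad}\delta^{bc}-\delta^{ac}\delta^{bd}),\qquad
 f^{abc}f^{abd}=-4\delta^{cd}.
\end{equation}
The brackets of $\hsl_2$ are
$[x_i,y_j]=[x,y]_{i+j}+i\,\delta_{i+j,0}(x|y)\kk$, with $\kk$ central.

\subsection{Meromorphic states}
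As in \cite{FFR}, we encode spectral parameters by rational functions of an
auxiliary variable. Put $R=\CC[z,w,(z-w)^{-1}]$ and
$\mathcal O=R[\zeta,(z-\zeta)^{-1},(w-\zeta)^{-1}]$. By partial fractions, the
functions $\partial_z^p(z-\zeta)^{-1}$, $\partial_w^p(w-\zeta)^{-1}$ and
$\zeta^p$, for $p\ge0$, form an $R$-basis of $\mathcal O$. In the Lie algebra
$\hsl_2\otimes\mathcal O$ we write
\[
 A^{[p]}(z)=A\otimes\partial_z^p\frac1{z-\zeta},\qquad
 A^{[p]}(w)=A\otimes\partial_w^p\frac1{w-\zeta},\qquad
 \Delta A=A\otimes1,
\]
using primes for small $p$. These elements obey the relations of
\cite[\S\S4.1, 4.5]{FY}. In particular
\begin{equation}\label{bracket}
 [A^{[p]}(z),B^{[q]}(z)]=-c_{pq}[A,B]^{[p+q+1]}(z),\qquad
 c_{pq}=\frac{p!\,q!}{(p+q+1)!}.
\end{equation}

Let $\W$ be the vacuum module of $\hsl_2\otimes\mathcal O$, induced from the
trivial module $R\vac$ over $\fsl_2[t]\otimes\mathcal O$. We call the negative
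modes $x_{-j}\otimes g$, $j\ge1$, \emph{currents}. By the PBW theorem, ordered
monomials in the basic currents and central elements, applied to $\vac$, form
an $R$-basis of $\W$. The \emph{length} of a monomial is its number of
currents, and its \emph{depth} is minus the sum of its mode numbers.

The spaces of meromorphic states of \cite{FY} sit inside $\W$. Namely, $\V$ is
the $\CC$-span of the monomials in the generators at $z$, and $\Vzw$ is the
$\CC[(z-w)^{-1}]$-span of the monomials in the generators at $z$ and $w$. For
$v=v(z)\in\V$ we write $v(w)$ for its copy at $w$. Taylor expansion in
$\varepsilon=w-z$ gives a map $\iota:\Vzw\to\V((\varepsilon))$. A state
$\mathsf A$ is \emph{regular at $z=w$ modulo translates} if
$\iota(\mathsf A-TZ)$ has no pole for some $Z\in\Vzw$.

Call a state \emph{reduced} if it does not involve the two undifferentiated
central elements $\kk(z)$ and $\kk(w)$. We mark subspaces of reduced states by
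$\circ$, so that $\W=\W^\circ[\kk(z),\kk(w)]$. Brackets of currents have no
central term, so this notion does not depend on the ordering. Set
\[
 \partial_\kk=\frac{\partial}{\partial\kk(z)}+\frac{\partial}{\partial\kk(w)}.
\]
If $g,h\in\mathcal O$ vanish at $\zeta=\infty$, the residues of $gh$ at $z$
and $w$ add up to zero. Hence
\begin{equation}\label{res}
 \partial_\kk(\kk\otimes gh)=0 .
\end{equation}

\subsection{Vertex algebra structure}
The space $\W$ is a vertex algebra over $R$, with
$[T,x_j\otimes g]=-j\,x_{j-1}\otimes g$. Its products preserve $\V$ and
$\Vzw$, and $\iota$ respects them. We write $\equiv$ for equality modulo the
space $T\W$ of \emph{translates}. We use the following standard facts
\cite{FB}: a zero mode $a_{(0)}$ commutes with $T$ and is a derivation of all
products, $(Ta)_{(0)}=0$, and $a_{(0)}b+b_{(0)}a$ lies in the image of $T$.

The derivatives $\partial_z,\partial_w$, taken at fixed $\zeta$, also act on
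$\W$ as derivations. They preserve $\W^\circ$ and commute with $T$ and
$\partial_\kk$. The \emph{twisted derivative} of degree $m$ is
\[
 D_z^{(m)}=\partial_z-\frac m2\,\kk(z).
\]

\section{A criterion for commutativity}\label{sec:criterion}

\subsection{Two derivations}
Define $R$-linear operators $\Omega$ and $\tau$ on $\W$, commuting with the
central elements, by
\[
 \Omega=\sum_{j\ge0}\Delta I^a_{-j-1}\,\Delta I^a_j,\qquad\qquad
 [\tau,x_j\otimes g]=-j\,x_{j-1}\otimes\zeta g,\quad \tau\vac=0 .
\]
Both are derivations of the vertex algebra. Indeed, $\Omega$ is the zero mode
of $\frac12\Delta I^a_{-1}\Delta I^a_{-1}\vac$. The operator $\tau$ comes from
the Lie algebra derivation $T\otimes\zeta$, which preserves
$\fsl_2[t]\otimes\mathcal O$. The identity $[\tau,a_{(j)}]=(\tau a)_{(j)}$
holds for the generating states by definition, and passes to derivatives and
normal ordered products. Both operators commute with $T$, $\partial_z$ and
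$\partial_w$, and $\tau$ preserves $\W^\circ$.

For $v\in\Vr$ we define
\[
 \Theta v=\tau v+\partial_\kk\Omega v .
\]
This map commutes with $T$, and with multiplication by $(z-w)^{-1}$ and by the
differentiated central elements. To describe it, put
\[
 \theta\big(x^{[p]}_{-j}(z)\big)
   =j\big(z\,x^{[p]}_{-j-1}(z)+p\,x^{[p-1]}_{-j-1}(z)\big),\qquad
 \eta\big(x^{[p]}_{-j}(z)\big)=\delta_{p,0}\,j\,\Delta x_{-j-1},
\]
and likewise with $w$ in place of $z$.

\begin{lemma}\label{lem:theta}
Let $v=y_1\cdots y_d\vac$, where the $y_i$ are currents at $z$ or $w$. Then
$\Omega v$ has degree at most one in $\kk(z),\kk(w)$, and $\Theta v$ is the
reduced state
\begin{equation}\label{theta}
 \Theta v=\sum_i y_1\cdots\theta(y_i)\cdots y_d\vac
 +\sum_i\,[\eta(y_i),\,y_1\cdots y_{i-1}]\,y_{i+1}\cdots y_d\vac .
\end{equation}
\end{lemma}

\begin{proof}
Commute $\Delta I^a_j$ to the right through $v$. A chain of successive brackets
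contributes only if it ends in a current or a central element, so each term has
at most one central factor. By \eqref{res}, $\partial_\kk$ kills this factor
unless it comes from the first bracket of the chain. In that case the bracket
is with some $y_i=x_{-j}^{[p]}(z)$ and the factor is
$j(I^a|x)\kk^{[p]}(z)$, or the same at $w$. Therefore
\[
 \partial_\kk\Omega v=\sum_i\eta(y_i)\,y_1\cdots y_{i-1}y_{i+1}\cdots y_d\vac .
\]
Differentiating $\zeta/(z-\zeta)=z/(z-\zeta)-1$ with respect to $z$ gives
$[\tau,y_i]=\theta(y_i)-\eta(y_i)$. Adding the two contributions gives
\eqref{theta}.
\end{proof}

\subsection{Top terms}
Filter $\W$ by length. The associated graded space $\operatorname{gr}\W$ is a
polynomial ring in the currents, over the polynomial ring $K$ generated over
$R$ by the central elements. The derivation $T$ is injective on its part of
positive length. To see this, choose a variable $x_{-j}\otimes g$ of a
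polynomial $P$ with $j$ maximal; then $TP$ depends on $x_{-j-1}\otimes g$.
Consequently:
\begin{equation}\label{symbol}
 \text{if $v\equiv0$ has length at most $d$, its class in
 $\operatorname{gr}_d\W$ lies in $T\operatorname{gr}_d\W$.}
\end{equation}

Order the monomials of $\Vzw$ with the currents at $z$ on the left, and let
$\pi_z$ be the projection which deletes every monomial containing such a
current. The currents at $z$ span a Lie subalgebra, so the kernel of $\pi_z$ is
spanned by the states $yv$, with $y$ a current at $z$ and $v\in\Vzw$. Both the
kernel and the image are stable under $T$, $\partial_z$, $\partial_w$, $\kk(z)$
and $\kk(w)$, so $\pi_z$ commutes with these operators. Define $\pi_w$ by
exchanging the roles of $z$ and $w$.

\begin{proposition}\label{prop:rigid}
If $F\in\Vr$ satisfies $\pi_zF\equiv\pi_wF\equiv\Theta F\equiv0$, then
$F\in T\Vr$.
\end{proposition}

\begin{proof}
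We use induction on the length $d$ of $F$. If $d=0$ then $F=\pi_zF$, which is
zero by \eqref{symbol}. Otherwise write the class of $F$ in
$\operatorname{gr}_d\W$ as $\sigma=\sigma_z+\sigma_w+\sigma_{zw}$, where the
three parts involve currents only at $z$, only at $w$, and at both points. The
classes of $\pi_wF$ and $\pi_zF$ are $\sigma_z$ and $\sigma_w$. By
\eqref{symbol}, these lie in the image of $T$.

The mixed part $\sigma_{zw}$ belongs to
$\mathcal M=K\otimes_\CC\mathcal S_z\otimes_\CC\mathcal S_w$, where
$\mathcal S_z$ and $\mathcal S_w$ consist of the polynomials without constant
term in the currents at $z$ and at $w$. Let $T_z,T_w$ be the actions of $T$ on
these two factors, so that $T=T_z+T_w$. The second sum in \eqref{theta} has
length less than $d$. Hence the class of $\Theta F$ is $\theta\sigma$, with
$\theta$ extended as a derivation. Taking mixed parts in \eqref{symbol} gives
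$\theta\sigma_{zw}\in T\mathcal M$. On $\mathcal M$ we have
\[
 \theta=zT_z+wT_w+\nu=(z-w)T_z+wT+\nu,
\]
where $\nu$ is $K$-linear, commutes with $T_z$ and $T_w$, and lowers the total
number of primes on the currents. So, for large $j$,
\[
 (z-w)^j\,T_z^{\,j}\sigma_{zw}=(-\nu)^j\sigma_{zw}=0
 \qquad\text{in }\mathcal M/T\mathcal M .
\]
The $\CC[T_z]$-module $\mathcal S_z$ is torsion-free and positively graded by
depth, hence free, and similarly for $\mathcal S_w$. Thus $\mathcal M$ is free
over $K[T_z,T_w]$, and $\mathcal M/T\mathcal M$ is free over the domain
$K[T_z]$. It follows that $\sigma_{zw}\in T\mathcal M$.

We have shown that $\sigma=T\rho$ for some $\rho$. On monomials, $T$ only
changes mode numbers and multiplies by integers, so we may take $\rho$ to be
the class of a state $B\in\Vr$. Then $F-TB$ is shorter than $F$ and satisfies
the same hypotheses.
\end{proof}

\subsection{Admissible states}
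Let $m\ge1$. We call a reduced state $u\in\V$ of depth $m+1$
\emph{admissible of degree $m$} if
\begin{itemize}
 \item[(a)] $\Delta x_j\,u\in D_z^{(m)}\V$ for all $x\in\fsl_2$ and $j\ge0$;
 \item[(b)] $\Theta u\equiv0$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
Let $u$ and $v$ be admissible of degrees $m$ and $n$. Then
\[
 u(z)_{(0)}v(w)=\big(nD_z^{(m)}-mD_w^{(n)}\big)\mathsf A+T\mathsf B
\]
for some $\mathsf A,\mathsf B\in\Vzw$, with $\mathsf A$ regular at $z=w$ modulo
translates.
\end{theorem}

\begin{proof}
Write $u=u(z)$, $v=v(w)$, $C=u_{(0)}v$, and
\[
 \DD_z=\tfrac2m\partial_z-\kk(z),\qquad
 \DD_w=\tfrac2n\partial_w-\kk(w),\qquad \nabla=\DD_z-\DD_w .
\]
The operator in the statement is $\frac{mn}2\nabla$. Note that $\nabla$
commutes with $T$, $\Omega$, $\tau$, $\DD_w$, $\pi_z$, $\pi_w$ and
$\partial_\kk$.

\medskip\noindent\emph{Step 1: division by $\nabla$.}
Since $u$ and $v$ are reduced, \eqref{res} gives $\partial_\kk C=0$. So $C$ is
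a polynomial in $\kk(z)-\kk(w)$ with coefficients in $\Vr$. Modulo the image of
$\nabla$, a factor $\kk(z)-\kk(w)$ can be replaced by
$\frac2m\partial_z-\frac2n\partial_w$, which lowers the degree of this
polynomial. Repeating, we get
\[
 C=\nabla A+F,\qquad A\in\Vzw,\quad F\in\Vr .
\]
On $\W/T\W=(\W^\circ/T\W^\circ)[\kk(z),\kk(w)]$, the operator $\nabla$ raises
the degree of every nonzero element by exactly one. Hence
\begin{equation}\label{cancel}
 \text{a reduced state in $\nabla\W+T\W$ is a translate.}
\end{equation}

\medskip\noindent\emph{Step 2: $\pi_zF\equiv\pi_wF\equiv0$.}
The operator $u_{(0)}$ is a sum of normal ordered products of modes at $z$,
whose mode numbers add up to $-m<0$. Apart from central factors, each product
therefore begins with a current at $z$, and $\pi_zC=0$. In the same way
$\pi_w(v_{(0)}u)=0$, so $\pi_wC\equiv0$ by skew-symmetry. Now apply
\eqref{cancel} to $\pi_zF$ and $\pi_wF$.

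\medskip\noindent\emph{Step 3: $\Theta F\equiv0$.}
By (a), $\Omega u=\DD_z\tilde u$ for some $\tilde u\in\W$. The left side has
degree at most one in $\kk(z),\kk(w)$ by Lemma \ref{lem:theta}, so $\tilde u$
is reduced and $\tilde u=-\partial_\kk\Omega u=\tau u-\Theta u$. By (b), and
by the same argument for $v$,
\[
 \Omega u\equiv\DD_z\tau u,\qquad \Omega v\equiv\DD_w\tau v .
\]
Put $U=(\tau u)_{(0)}v$ and $V=u_{(0)}\tau v$. As $\tau$ and $\Omega$ are
derivations and $\partial_zv=\partial_wu=0$, we have $\tau C=U+V$ and
$\Omega C\equiv\DD_zU+\DD_wV$. Thus $(\Omega-\DD_w\tau)C\equiv\nabla U$, and so
\[
 (\Omega-\DD_w\tau)F\in\nabla\W+T\W .
\]
Apply $\partial_\kk$. Since $\tau F$ is reduced, the left side becomes
$\Theta F$. This is a translate by \eqref{cancel}.

Proposition \ref{prop:rigid} now gives $F=T\mathsf B$ with $\mathsf B\in\Vzw$.
This proves the identity, with $\mathsf A=\frac2{mn}A$.

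\medskip\noindent\emph{Step 4: regularity.}
The series $\iota C=\sum_{j\ge0}\varepsilon^j\,u(z)_{(0)}\partial_z^jv(z)/j!$
has no pole. Under $\iota$, the operator $\nabla$ becomes
$-(\frac2m+\frac2n)\partial_\varepsilon$ plus operators which commute with $T$
and do not lower the power of $\varepsilon$. Take coefficients in $\V/T\V$. If
$\iota A$ had a pole of order $p\ge1$, then $\iota C$ would have one of order
$p+1$. So the polar part of $\iota A$ is a finite sum
$\sum_j\varepsilon^{-j}TZ_j$ with $Z_j\in\V$, and $\iota(A-TZ)$ has no pole for
$Z=\sum_j(w-z)^{-j}Z_j(z)$.
\end{proof}

\section{Quartic Hamiltonian}\label{sec:quartic}

\subsection{The quadratic and quartic states}
From now on we omit $\vac$ and the argument $z$. Let $J_j$ be the vector with
components $J_j^a=I^a_{-j}(z)$, and let $J=J_1$. We write $U\cdot V=U^aV^a$ and
$(U\times V)^r=f^{rab}U^aV^b$, keeping the order of the factors. Put
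$t^{abcd}=\frac13(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}
+\delta^{ad}\delta^{bc})$. The densities of \cite{FY} are
$\varsigma_1=J\cdot J$ and
\begin{equation}\label{S3}
 \varsigma_3=\tfrac{20}3\Big(\tfrac3{20}u_1+u_2+\tfrac23u_3-u_4
   +\tfrac23u_5-\tfrac12u_6-u_7\Big),
\end{equation}
where
\begin{gather*}
 u_1=t^{abcd}J^aJ^bJ^cJ^d,\qquad u_2=f^{abc}J_2^aJ'^bJ^c,\qquad
 u_3=J_3\cdot J'',\\
 u_4=J_2''\cdot J_2,\qquad u_5=J_3'\cdot J',\qquad
 u_6=J_2'\cdot J_2',\qquad u_7=\kk'\,J_3\cdot J .
\end{gather*}
For $\xi\in\CC^3$ let $X=\xi\cdot J$. Then $\varsigma_1$ and $u_1$ are obtained
from $X^2$ and $X^4$ by the linear substitutions
\begin{equation}\label{subst}
 \xi^a\xi^b\mapsto\delta^{ab},\qquad \xi^a\xi^b\xi^c\xi^d\mapsto t^{abcd}.
\end{equation}

\begin{proposition}\label{prop:b}
The states $\varsigma_1$ and $\varsigma_3$ satisfy condition \textup{(b)}.
\end{proposition}

\begin{proof}
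Let $\Theta_0=\Theta-zT$, and use \eqref{theta}. The commutator terms vanish
for a power of $X$, because $[\eta(X),X]=0$. They vanish for a scalar product
of two currents, because $f^{aab}=0$. Hence $\Theta_0$ kills $\varsigma_1$,
$u_1$ and $u_7$. With $q_j=J_j'\cdot J_{5-j}=J_{5-j}\cdot J_j'$ we also get
\[
 \Theta_0u_3=2q_2,\qquad \Theta_0u_4=4q_3,\qquad
 \Theta_0u_5=3q_1+q_3,\qquad \Theta_0u_6=4q_2 .
\]
Finally, by \eqref{ff} and \eqref{bracket},
\[
 \Theta_0u_2=f^{abc}J_2^aJ_2^bJ^c+f^{abc}[\Delta I^c_{-2},J_2^aJ'^b]
 =2q_4+(4q_3-4q_1).
\]
Adding up,
\[
 \tfrac3{20}\Theta_0\varsigma_3=2q_4+\tfrac23q_3-\tfrac23q_2-2q_1
 =\tfrac23\,T\big(J_3'\cdot J-J'\cdot J_3\big).\qedhere
\]
\end{proof}

\subsection{Singular vectors up to twisted derivative}
The next statement is known \cite{KLT,FY}. We verify it in full, so that the
argument rests on no outside calculation.

\begin{proposition}\label{prop:a}
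For $m=1,3$, the state $\varsigma_m$ satisfies condition \textup{(a)}.
\end{proposition}

\begin{proof}
The zero modes kill both states, which are built from invariant tensors. The
modes $\Delta I^r_1$ generate all positive modes and commute with $D_z^{(m)}$.
So it suffices to consider the vector $\Delta I_1=(\Delta I_1^r)_r$. By
\eqref{bracket}, its successive brackets $[\cdots[\Delta I_1,X],\dots,X]$ are
\begin{equation}\label{chain}
 \xi\times I_0+\kk\,\xi,\qquad -(\xi\times)^2J',\qquad
 \tfrac12(\xi\times)^3J_2'',\qquad -\tfrac16(\xi\times)^4J_3''' ,
\end{equation}
and $(\xi\times)^2V=2\xi^2V-2\xi\,(\xi\cdot V)$ by \eqref{ff}, where
$\xi^2=\xi\cdot\xi$. In particular
$\Delta I_1X^2=2\kk\,\xi X-(\xi\times)^2J'$, which gives
\[
 \Delta I_1\varsigma_1=2\kk J-4J'=-4D_z^{(1)}J .
\]

For $\varsigma_3$, put $\alpha^r=J^aJ^aJ'^r$, $\beta^r=J^rJ^aJ'^a$ and
$P_{pq}=J_2^{[p]}\times J^{[q]}$. A single commutation gives each of
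\begin{equation}\label{reorder}
 J^aJ^rJ'^a=(\beta-P_{11})^r,\qquad
 J^{[p]}\times J_2^{[q]}=-P_{qp}+4c_{pq}J_3^{[p+q+1]} .
\end{equation}

\smallskip\noindent\emph{The quartic term.}
From \eqref{chain}, with binomial coefficients $4,6,4,1$,
\[
 \Delta I_1X^4=4\kk\,\xi X^3-12X^2(\xi^2J'-\xi X')
 +4\xi^2X\,(\xi\times J_2'')
 -\tfrac23\xi^2\big(\xi^2J_3'''-\xi\,(\xi\cdot J_3''')\big).
\]
The substitution \eqref{subst} sends $\xi^2\xi^a\xi^b$ to $\frac53\delta^{ab}$
and $(\xi^2)^2$ to $5$. Let $S$ be the image of $\xi X^3$. Since $[X,X']=0$,
its derivative $S'$ is the image of $3\xi X^2X'$, so
$S'=\alpha+2\beta-P_{11}$. Therefore
\begin{align*}
 \Delta I_1u_1&=4\kk S+4S'-20\alpha+\tfrac{20}3J\times J_2''
    -\tfrac{20}9J_3'''\\
 &=4\kk S+4S'-20\alpha-\tfrac{20}3P_{20}+\tfrac{20}3J_3''' .
\end{align*}

\smallskip\noindent\emph{The cubic term.}
Acting on the three factors of $u_2$ in turn, we find
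\[
 \Delta I_1^ru_2=2\big(J^aJ'^rJ^a-J^aJ'^aJ^r\big)
   +(P_{02}-\kk'P_{00})^r+\kk P_{01}^r .
\]
Here $J^aJ'^rJ^a=(\alpha-\frac12J\times J_2'')^r$ and
$J^aJ'^aJ^r=(\beta-P_{11}+\frac12J\times J_2'')^r$. By \eqref{reorder},
\[
 \Delta I_1u_2=2(\alpha-\beta)+2P_{20}+2P_{11}+P_{02}-\tfrac83J_3'''
   -\kk'P_{00}+\kk P_{01}.
\]

\smallskip\noindent\emph{The quadratic terms.}
These are all covered by
\begin{align*}
 \Delta I_1\big(J_3^{[p]}\cdot J^{[q]}\big)&=-P_{pq}+\kk^{[q]}J_3^{[p]},\\
 \Delta I_1\big(J_2^{[p]}\cdot J_2^{[q]}\big)
   &=P_{pq}+P_{qp}-4c_{pq}J_3^{[p+q+1]} .
\end{align*}

Modulo $D_z^{(3)}\V$ we may replace $\kk Y$ by $\frac23Y'$, for any $Y\in\V$.
We do so for $Y=S$, $P_{01}$ and $\kk'J_3$, which arise from $u_1$, $u_2$ and
$u_7$. The images under $\Delta I_1$ of the seven terms of \eqref{S3} then have
the following coefficients.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|cccccccc}
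 &\alpha-\beta&P_{20}&P_{11}&P_{02}&J_3'''&\kk'P_{00}&\kk'J_3'&\kk''J_3\\\hline
 \frac3{20}u_1&-2&-1&-1&0&1&0&0&0\\
 u_2&2&2&\frac83&\frac53&-\frac83&-1&0&0\\
 \frac23u_3&0&0&0&-\frac23&0&0&0&\frac23\\
 -u_4&0&-1&0&-1&\frac43&0&0&0\\
 \frac23u_5&0&0&-\frac23&0&0&0&\frac23&0\\
 -\frac12u_6&0&0&-1&0&\frac13&0&0&0\\
 -u_7&0&0&0&0&0&1&-\frac23&-\frac23
\end{array}
\]
Every column adds up to zero.
\end{proof}

\subsection{Hamiltonian densities}
We arrive at the theorem of Franzini and Young.\footnote{In the arXiv version
of \cite{FY}, the case $m=n=3$ is printed with $D_z^{(1)}$ in place of
$D_z^{(3)}$. This is a misprint: Corollary 4.5.1 there, the general formula of
Section 5 there, and the application to the integrals \eqref{Q} all use
$D_z^{(3)}$.}

\begin{theorem}\label{thm:main}
For all $m,n\in\{1,3\}$ there are states
$\mathsf A_{m,n},\mathsf B_{m,n}\in\Vzw$ such that
\[
 \varsigma_m(z)_{(0)}\varsigma_n(w)
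 =\big(nD_z^{(m)}-mD_w^{(n)}\big)\mathsf A_{m,n}+T\mathsf B_{m,n},
\]
and $\mathsf A_{m,n}$ is regular at $z=w$ modulo translates.
\end{theorem}

\begin{proof}
The state $\varsigma_m$ is reduced and has depth $m+1$. It is admissible by
Propositions \ref{prop:b} and \ref{prop:a}, so Theorem \ref{thm:criterion}
applies.
\end{proof}

\subsection{Commuting Hamiltonians}
The passage to the Hamiltonians is that of \cite{LVY2,FY}. Send $A\otimes g$ to
$\sum_ig|_{\zeta=z_i}A^{(i)}\in\hsl_2^{\oplus N}$ and set $\kk^{(i)}=k_i$. Then
$\kk(z)$ becomes $\mathscr P'(z)/\mathscr P(z)$. In \eqref{Q}, let $\gamma$ be
any closed contour which avoids the marked points and carries a single-valued
branch of $\mathscr P^{-n/2}$.

\begin{corollary}
We have $[Q_m^\gamma,Q_n^{\gamma'}]=0$ for $m,n\in\{1,3\}$ and all such
contours.
\end{corollary}

\begin{proof}
Since $[a_{(0)},b_{(0)}]=(a_{(0)}b)_{(0)}$ and $(Ta)_{(0)}=0$, Theorem
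\ref{thm:main} shows that the commutator is
\[
 \int_\gamma\int_{\gamma'}(n\partial_z-m\partial_w)
 \Big(\mathscr P(z)^{-m/2}\mathscr P(w)^{-n/2}(\mathsf A_{m,n})_{(0)}\Big)
 \,dw\,dz .
\]
The zero mode of $\mathsf A_{m,n}$ has no pole at $z=w$, so this vanishes even
when the contours meet.
\end{proof}

The same proof applies to the Fourier zero modes $a_{[0]}$ used in \cite{FY},
for which $[a_{[0]},b_{[0]}]=(a_{(0)}b)_{[0]}$ and $(Ta)_{[0]}=0$.

\section{Higher local Hamiltonians}\label{sec:higher}

Section \ref{sec:criterion} places no bound on $m$ and $n$, and does not use
\eqref{ff}. It applies to any simple Lie algebra, with
$D_z^{(m)}=\partial_z-(m/h^\vee)\kk(z)$ and with $h^\vee/m$, $h^\vee/n$ in place
of $2/m$, $2/n$. For example, the quadratic and cubic densities for $\hsl_M$
are linear combinations of powers of single currents $x_{-1}(z)$. They satisfy
(b) as in Proposition \ref{prop:b}, and (a) for them is
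\cite[Theorem 3.4]{LVY2}. So Theorem \ref{thm:criterion} also recovers the
result on their zeroth products, \cite[Theorem 3.3]{LVY2}.

For $\hsl_2$ and odd $n\ge5$ we do not prove that nontrivial admissible states
exist. What the criterion shows is that it is enough to solve the linear
conditions (a) and (b), one exponent at a time. The Hamiltonians obtained from
any solutions will commute with each other and with $Q_1^\gamma$ and
$Q_3^\gamma$.

\end{document}
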